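\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\def\lra{\longrightarrow}
\def\ov#1{\overline{#1}}
\def\M{\overline{\mathcal M}}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\ff{\mathfrak f}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\La{\Lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\si{\sigma}
\def\ep{\epsilon}
\def\eset{\emptyset}

\begin{document}

\title{A Short Computation of the Cohomology Ring of the Moduli Space\\
of Real Rational Curves with Conjugate Marked Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Keel described the cohomology ring of the moduli space of stable complex rational
curves by generators and relations.
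Chen, Georgieva, and Zinger did the same for the rational cohomology ring of the moduli space
of stable real rational curves with conjugate pairs of marked points,
using a tower of blowups of three types.
We give a short proof of their theorem, valid over every commutative ring in which~2 is invertible.
The generators of degree~2 and their relations are restricted from the complex moduli space.
The blowups are replaced by a Leray-Hirsch argument for the map forgetting a conjugate pair.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

The Deligne-Mumford space $\M_{\ell}$ of stable complex rational curves with $\ell$ marked points
is a smooth projective variety.
Keel~\cite{Keel} showed that its cohomology ring is generated by the boundary divisors,
and that all relations come from disjoint pairs of divisors and from $\M_4\approx\CP^1$;
see Theorem~\ref{HC_thm}.

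The space $\R\M_{0,\ell}$ of stable real rational curves with $\ell\ge2$ conjugate pairs
of marked points is the fixed locus of an anti-holomorphic involution on~$\M_{2\ell}$.
It contains hypersurfaces~$\R E_{J,K}$, made up of curves with an isolated real node,
and codimension~2 submanifolds~$\R D_{I;J,K}$, made up of curves with a conjugate pair of nodes.
Chen, Georgieva, and Zinger \cite[Theorem~2.2]{CGZ} proved that
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item\label{gen_it} the classes of these submanifolds generate the ring $H^*(\R\M_{0,\ell};\Q)$;
\item\label{rel_it} all relations come from empty intersections, from the circle $\R\M_{0,2}$,
and from a relation on $\R\M_{0,3}$ found by Georgieva and Zinger~\cite{GZ}.
\end{enumerate}
The purpose of this paper is to give a simpler proof.
We state the result in a symmetric notation as Theorem~\ref{HR_thm}
and in the original notation as Theorem~\ref{CGZ_thm}.
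The case of real marked points is treated in~\cite{EHKR}.
Further results on the topology of the real moduli spaces appear in \cite{Ceyhan,KR}
and are surveyed in~\cite{Zinger}.

The proof in~\cite{CGZ} is the only earlier one known to us.
It obtains~\ref{gen_it} by following homology classes, represented by pseudocycles,
through the real, complex, and augmented blowups constructed in the companion paper~\cite{CZ}.
It obtains~\ref{rel_it} from three intersection lemmas and a long case analysis in the abstract ring.
The relation on $\R\M_{0,3}$ is taken from the description of this threefold in~\cite{GZ}.
We keep the induction on~$\ell$ of~\cite{CGZ}, which compares a topological recursion with
an algebraic one: our Propositions~\ref{top_prp} and~\ref{alg_prp} are variants of
Propositions~4.8 and~4.12 there.
The simplification has three sources.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
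\item The degree~2 generators are restrictions of complex boundary divisors,
and the degree~1 generators are Mayer-Vietoris coboundaries.
Their pullbacks and restrictions are thus given by naturality, with no orientations to track.
The relation on $\R\M_{0,3}$ becomes a special case of Keel's relation.
\item The topological recursion can be checked one fiber at a time.
A fiber of $\R\M_{0,\ell+1}\lra\R\M_{0,\ell}$ is a curve with its real nodes replaced by circles,
and one exact sequence computes its cohomology.
This takes the place of both the blowups and the intersection lemmas,
so that \ref{gen_it} and~\ref{rel_it} are proved together.
\item With the generators adapted to the universal curve, the algebraic recursion
follows from the single identity~\eqref{key_e} and has two cases.
\end{enumerate}
The inputs are Keel's theorem, the basic geometry of~$\M_{\ell}$, and standard sheaf cohomology.
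No result of~\cite{CGZ} or~\cite{CZ} is used.

Two of the ideas have earlier sources.
The four-point relation for marked points $a,b,c,\bar c$ is used in the second proof of
the real WDVV relation in~\cite{GZ}, on spaces of real maps; we use it on $\R\M_{0,\ell}$ itself.
Lemma~\ref{LH_lmm} is the usual sheaf-theoretic proof of the Leray-Hirsch theorem with supports added.
Its conclusion is modeled on the decomposition theorem of~\cite{BBD}, which we do not use.

Proposition~\ref{top_prp} also recovers the recursion \cite[(1.2)]{CGZ}.
If $P_{\ell}(s)$ and $Q_{\ell}(s)$ are the Poincar\'e polynomials of $\M_{\ell}$ and $\R\M_{0,\ell}$,
then $Q_2=1+s$ and
$$Q_{\ell+1}=(1+s^2)Q_{\ell}+2^{\ell-1}(s+s^2)P_{\ell+1}
+s^2\sum_{k=2}^{\ell-1}2^k\binom{\ell}{k}Q_{\ell-k+1}P_{k+1}\,.$$
Since we work over $\Z[1/2]$, we also see that $H^*(\R\M_{0,\ell};\Z)$ has no odd torsion.
We do not study the 2-torsion.

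Section~\ref{thm_sec} recalls the complex case, states the theorem, and verifies the relations.
Section~\ref{rec_sec} carries out the induction.
Section~\ref{orient_sec} matches our notation and signs with those of~\cite{CGZ}.

\section{The cohomology rings}
\label{thm_sec}

Let $\La=\Z[1/2]$.
Cohomology has coefficients in~$\La$ unless another ring is shown.
All spaces below are semialgebraic, so their singular and sheaf cohomologies agree.
A class is \textsf{supported} on a closed subset if it vanishes on the complement;
two classes supported on disjoint closed subsets have zero product.
For a set~$B$ and elements $n,\bar n\notin B$, we write $Bn$ for $B\cup\{n\}$
and $Bn\bar n$ for $B\cup\{n,\bar n\}$.

\subsection{The complex case}
\label{Cthm_subs}

For a finite set $T$ with $|T|\ge3$, let $\M_T$ be the moduli space of stable rational curves~$C$
with marked points $(z_a)_{a\in T}$.
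Each node of~$C$ splits~$T$ into two subsets, its \textsf{sides}.
For $B\subset T$ with $2\le|B|\le|T|-2$, we denote by $D_B=D_{T-B}$ both the divisor of curves
having a node with side~$B$ and its class in $H^2(\M_T)$.
Two subsets $B,B'\subset T$ \textsf{cross} if each of $B,T-B$ meets each of $B',T-B'$.
The following facts are standard; see \cite{Knudsen,Keel}.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} The divisors $D_B$ are smooth and have normal crossings,
and $D_B\cap D_{B'}=\eset$ if $B$ and~$B'$ cross.
Cutting at the node identifies $D_B$ with $\M_{B\sqcup\{*\}}\times\M_{(T-B)\sqcup\{*\}}$.
If $B'\subsetneq B$, then $D_{B'}$ restricts to the class~$D_{B'}$ of the first factor.
\item\label{C2} The forgetful map $\M_{Tn}\lra\M_T$ is the universal curve,
with sections~$D_{\{a,n\}}$.
It pulls $D_B$ back to $D_B+D_{Bn}$.
Near a node with side~$B$, it has the form $zw=t$, where $t$ is a local equation
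for $D_B\subset\M_T$ and $z,w$ are local equations for $D_B,D_{Bn}\subset\M_{Tn}$.
\end{enumerate}

\begin{thm}[{\cite{Keel}}]\label{HC_thm}
The group $H^*(\M_T;\Z)$ is free.
As a ring, it is generated by the classes $D_B=D_{T-B}$,
subject only to $D_BD_{B'}=0$ for crossing $B,B'$ and to
\begin{equation}\label{Keel_e}
\sum_{a,b\in B;\ c,d\notin B}\!\!\!D_B=\sum_{a,c\in B;\ b,d\notin B}\!\!\!D_B
\qquad\text{for distinct }a,b,c,d\in T.
\end{equation}
\end{thm}

Choose one of the two sides for each boundary divisor, and let $\Om_{ab}$ be the sum of
the~$D_B$ over the chosen sides~$B$ containing $a$ and~$b$.
Then \eqref{Keel_e} is the same relation as
\begin{equation}\label{Keel_e2}
\Om_{ab}+\Om_{cd}=\Om_{ac}+\Om_{bd}\,,
\end{equation}
because a set containing three or four of $a,b,c,d$ contributes equally to the left and the right.

\begin{lmm}\label{curve_lmm}
Let $C\subset\M_{Tn}$ be a fiber of the universal curve and $r\in T$.
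Choose a side~$B$ for each node of~$C$.
The restrictions of $D_{\{r,n\}}$ and of these classes~$D_{Bn}$ form a basis for~$H^2(C)$.
\end{lmm}

\begin{proof}
A class on $C$ is given by its degrees on the components.
The section $D_{\{r,n\}}$ has degree~1 on one component and degree~0 on the others.
Suppose a node joins a component~$C_1$ on its $B$-side to a component~$C_2$.
By~\ref{C2}, $D_{Bn}$ has degree~1 on~$C_2$ and misses the other components on the side of~$C_2$.
The same holds for $D_B$ and~$C_1$.
Since $D_B+D_{Bn}$ vanishes on~$C$, the class $D_{Bn}$ has degree~1 on~$C_2$,
degree~$-1$ on~$C_1$, and degree~0 elsewhere.
The claim follows because the dual graph of~$C$ is a tree.
\end{proof}

\subsection{The real case}
\label{Rthm_subs}

Let $S$ be a set of $2\ell\ge4$ elements with a fixed-point-free involution $a\mapsto\bar a$,
whose orbits we call \textsf{pairs}.
Conjugating a curve and exchanging the labels in each pair defines an anti-holomorphic
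involution~$\si$ on~$\M_S$.
Its fixed locus $X=X(S)$ is a copy of $\R\M_{0,\ell}$.
Each curve $C\in X$ has a unique anti-holomorphic involution~$\si_C$ with $\si_C(z_a)=z_{\bar a}$.

A nonempty subset $A\subset S$ is \textsf{signed} if $A\cap\bar A=\eset$.
A signed set is \textsf{full} if $|A|=\ell$ and \textsf{partial} otherwise.
Two signed sets $A,B$ are \textsf{compatible} if $A\cap(B\cup\bar B)=\eset$,
or if one of them is contained in the other or in the conjugate of the other.
Let $\cA=\cA(S)$ be the collection of signed sets with at least two elements, and put
$$X_A=X\cap D_A=X_{\bar A}\qquad\text{for }A\in\cA.$$

If $B$ is a side of a node of $C\in X$, then $\bar B$ is a side of the conjugate node,
so $B$ and~$\bar B$ do not cross.
Each node is therefore of one of three types:
\begin{enumerate}[leftmargin=*,labelindent=1em]
\item[(D)] one side is a partial signed set, and the node is not fixed by~$\si_C$;
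\item[(E)] the sides are full signed sets $A,\bar A$, and the node is the only fixed point of~$\si_C$;
\item[(H)] each side is its own conjugate, and the node lies on two circles of fixed points.
\end{enumerate}
Let $X_+\subset X$ consist of the curves with at least one fixed point
and $X_-\subset X$ of those with at most one.
Near a node of type~(E), the model $zw=t$ carries the involution $(z,w)\mapsto(\bar w,\bar z)$,
so $t$ is real on~$X$ and $X_{\pm}=\{\pm t\ge0\}$.
A curve without such a node has no fixed point or has a fixed circle,
and both of these conditions are open.
Thus, $X_+$ and~$X_-$ are compact manifolds with boundary which cover~$X$.
Their intersection is their common boundary, the disjoint union of the hypersurfaces
$X_A=X_{\bar A}$ with $A$~full.
Let $\delta\colon H^0(X_+\cap X_-)\lra H^1(X)$ be the Mayer-Vietoris coboundary
and $1_A$ be the indicator function of the hypersurface~$X_A$.

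Define $R=R(S)$ to be the commutative $\La$-algebra with generators~$x_A$, $A\in\cA$,
of degree~2 for $A$ partial and of degree~1 for $A$ full, and the relations
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} $x_{\bar A}=-x_A$ if $A$ is partial, and $x_{\bar A}=x_A$ if $A$ is full;
\item\label{R2} $x_Ax_B=0$ if $A$ and $B$ are incompatible or are both full;
\item\label{R3} the sum of $x_A$ over all full $A$ is zero;
\item\label{R4} $\om_{ab}=\om_{ac}+\om_{b\bar c}$ for $a,b,c$ from three different pairs,
\end{enumerate}
where $\om_{ab}$ is the sum of $x_A$ over the partial sets~$A$ containing $a$ and~$b$.
Modulo~\ref{R1}, the sets meeting all three pairs drop out of~\ref{R4}:
those containing $\{a,b,c\}$ or $\{a,b,\bar c\}$ appear once on each side,
and those containing $\{a,\bar b,c\}$ cancel with their conjugates.
Thus, \ref{R4} can also be written as
\begin{equation}\label{R4_e}
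\om_{ab;c}=\om_{ac;b}+\om_{b\bar c;a}\,,\qquad\text{where}\quad
\om_{ab;c}=\sum_{a,b\in A;\ c,\bar c\notin A}\!\!\!x_A\,.
\end{equation}

\begin{thm}\label{HR_thm}
For every $\ell\ge2$, the $\La$-module $H^*(X)$ is free, and
$$\phi\colon R\lra H^*(X),\qquad
\phi(x_A)=\begin{cases}D_A|_X,&\text{if $A$ is partial};\\
\delta(1_A),&\text{if $A$ is full};\end{cases}$$
is a well-defined isomorphism of graded algebras.
\end{thm}

By the Universal Coefficient Theorem, the same presentation then holds over~$\Q$
and over every commutative ring in which~2 is invertible.
If $\ell=2$, then $R\approx\La[x]/(x^2)$, while $X\subset\M_S\approx\CP^1$ is a circle divided into
the arcs~$X_{\pm}$ by two points.
The theorem is thus true in this case.
We now check that $\phi$ is always well-defined.

\begin{lmm}\label{restr_lmm}
For every boundary divisor $D_B\subset\M_S$, we have $D_{\bar B}|_X=-D_B|_X$.
This class is zero unless $B$ or $S-B$ is a partial signed set.
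\end{lmm}

\begin{proof}
Since $\si$ is anti-holomorphic, $\si^*D_B=-D_{\bar B}$.
Since $\si$ is the identity on~$X$, the first claim follows.
If neither side is a partial signed set, then either $D_B$ misses~$X$ or
it corresponds to nodes of type (E) or~(H).
In the latter case, $D_{\bar B}=D_B$ and so $2D_B|_X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HR_thm}: well-defined]
The relations~\ref{R1} hold by Lemma~\ref{restr_lmm} and $1_{\bar A}=1_A$.
The class $\phi(x_A)$ is supported on~$X_A$; for $A$ full, this follows from the naturality of~$\delta$.
If $A$ and~$B$ are incompatible, then $A$ crosses $B$ or~$\bar B$, and so $X_A\cap X_B=\eset$.
Since degree~1 classes square to zero over~$\La$, this gives~\ref{R2}.
The relation~\ref{R3} is $2\delta(1)=0$.
For~\ref{R4}, take $d=\bar c$ in~\eqref{Keel_e2}, choosing the partial signed side
of each divisor that has one.
By Lemma~\ref{restr_lmm}, $\Om_{c\bar c}$ restricts to zero and the other three terms
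restrict to the terms of~\ref{R4}.
\end{proof}

\section{Recursive relations}
\label{rec_sec}

We pass from $\ell$ to $\ell+1$ pairs by describing the target and the domain of~$\phi$ separately.
Section~\ref{maps_subs} relates~$\phi$ to the inclusions of the submanifolds~$X_A$
and to the forgetful map.
Section~\ref{top_subs} decomposes the target as a direct sum.
Section~\ref{alg_subs} shows that the corresponding summands span the domain
and completes the proof of Theorem~\ref{HR_thm}.

\subsection{Restrictions and pullbacks}
\label{maps_subs}

For $A\in\cA$, let $p\colon S\lra S/A$ collapse $A$ and $\bar A$ to the two elements of a new pair.
Cutting at the nodes with sides $A$ and~$\bar A$ gives an identification
\begin{equation}\label{split_e}
X_A\approx X(S/A)\times\M_{A\sqcup\{*\}}\,.
\end{equation}
If $A$ is full, we take $X(S/A)$ to be a point and $R(S/A)=\La$.
Up to conjugation, the elements of $\cA-\{A,\bar A\}$ compatible with~$A$ are
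the sets $p^{-1}(B)$ with $B\in\cA(S/A)$ and the sets $B\subsetneq A$ with $|B|\ge2$.
In these two cases,
\begin{equation}\label{split_e2}
\phi\big(x_{p^{-1}(B)}\big)\big|_{X_A}=\phi(x_B)\otimes1
\qquad\text{and}\qquad \phi(x_B)\big|_{X_A}=1\otimes D_B\,,
\end{equation}
respectively.
In degree~2, this follows from~\ref{C1} applied to $D_A$ and~$D_{\bar A}$.
In degree~1, it is the naturality of~$\delta$, since
$X_{\pm}\cap X_A=X_{\pm}(S/A)\times\M_{A\sqcup\{*\}}$ for $A$ partial.

Let $R_A$ be the quotient of $R$ by the generators $x_B$ with $B$ incompatible with~$A$.
Since $X_A\cap X_B=\eset$ for such~$B$, the map $\phi$ induces
a homomorphism $\phi_A\colon R_A\lra H^*(X_A)$.

\begin{lmm}\label{RA_lmm}
If Theorem~\ref{HR_thm} holds for fewer than $\ell$ pairs,
then $\phi_A$ is an isomorphism of free $\La$-modules for every $A\in\cA$.
\end{lmm}

\begin{proof}
We claim that there is an algebra homomorphism
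$$\theta\colon R(S/A)\otimes H^*\big(\M_{A\sqcup\{*\}}\big)\lra R_A,\qquad
x_B\otimes1\mapsto x_{p^{-1}(B)},\quad 1\otimes D_B\mapsto x_B~~\text{for }B\subsetneq A.$$
Taking preimages under $p$ preserves conjugation, fullness, and incompatibility,
so \ref{R1} and~\ref{R2} are respected.
For $A$ partial, the sum in~\ref{R3} is sent to the same sum for~$S$,
and $\om_{p(a)p(b)}$ is sent to~$\om_{ab}$, because the missing terms vanish in~$R_A$.
Thus, \ref{R3} and~\ref{R4} are respected as well.

For the second factor, we use Theorem~\ref{HC_thm}.
Subsets of~$A$ that cross in $A\sqcup\{*\}$ are incompatible.
In~\eqref{Keel_e2}, choose the sides not containing~$*$.
Then $\Om_{a*}=0$, while $\Om_{ab}$ with $a,b\in A$ is sent to $\om_{ab}$ minus
the sum of~$x_B$ over the partial sets $B\supset A$.
For distinct $a,b,c\in A$, every signed set containing $b$ and~$\bar c$ is incompatible with~$A$,
so \ref{R4} gives $\om_{ab}=\om_{ac}$ in~$R_A$.
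All $\Om_{ab}$ with $a,b\in A$ thus have the same image, and \eqref{Keel_e2} is respected.
This establishes the claim.

The image of $\theta$ contains every generator other than $x_A$ and~$x_{\bar A}$.
These two are linear combinations of the others: use \ref{R3} if $A$ is full,
and \eqref{R4_e} with $a,b\in A$ and $c\notin A\cup\bar A$ if $A$ is partial.
So $\theta$ is surjective.
By~\eqref{split_e2}, the assumption, and the K\"unneth formula,
$\phi_A\circ\theta=\phi\otimes\mathrm{id}$ is an isomorphism of free modules.
Hence so is~$\phi_A$.
\end{proof}

Let $S'=S\sqcup\{n,\bar n\}$.
We mark the objects associated with~$S'$ by primes and denote by $\ff\colon X'\lra X$
the map forgetting the new pair.
For subsets of~$S$, the words full and partial continue to refer to~$S$.
Directly from the definition, for $A',B'\in\cA'$,
\begin{equation}\label{incomp_e}
A'\cap S\text{ and }B'\cap S\text{ are incompatible}\quad\Longrightarrow\quad
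A'\text{ and }B'\text{ are incompatible}.
\end{equation}
Define an algebra homomorphism
$$F\colon R\lra R',\qquad
F(x_A)=\begin{cases}x'_A+x'_{An}+x'_{A\bar n},&\text{if $A$ is partial};\\
x'_{An}+x'_{A\bar n},&\text{if $A$ is full}.\end{cases}$$
It clearly respects~\ref{R1}, respects~\ref{R2} by~\eqref{incomp_e},
and takes \ref{R3} and~\eqref{R4_e} to the same relations for~$S'$.
Moreover,
\begin{equation}\label{pull_e}
\phi'\circ F=\ff^*\circ\phi.
\end{equation}
Indeed, $D_A$ pulls back to $D_A+D_{An}+D_{A\bar n}+D_{An\bar n}$ by~\ref{C2},
and for $A$ partial the last term vanishes on~$X'$ by Lemma~\ref{restr_lmm}.
For $A$ full, \eqref{pull_e} is again the naturality of~$\delta$.
The contraction $C'\lra\ff(C')$ is equivariant and is bijective over all but finitely many points,
so $\ff(X'_{\pm})\subset X_{\pm}$, and $1_A$ pulls back to $1_{An}+1_{A\bar n}$ on $X'_+\cap X'_-$.

For every signed set $A\subset S$, including the one-element sets, define elements of~$R'$ by
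$$u_A=x'_{An}\quad\text{if $A$ is partial};\qquad\quad
u_A=x'_{\bar A},\quad v_A=x'_{An}\quad\text{if $A$ is full}.$$
Each $u_A$ has degree~2 and each $v_A$ has degree~1. By~\ref{R1},
\begin{equation}\label{conj_e}
u_{\bar A}=-u_A\quad\text{and}\quad v_{\bar A}=F(x_A)-v_A\qquad\text{if $A$ is full}.
\end{equation}
Fix $r\in S$ and let $\cG$ be the list of elements
$$1,\quad u_{\{r\}};\qquad u_A~~\text{with $A\in\cA$ partial};\qquad
u_A,\,v_A~~\text{with $A\ni r$ full}.$$
We put $(Z_g,R_g)=(X,R)$ for the first two elements~$g$ and $(Z_g,R_g)=(X_A,R_A)$ for the others.
The class $\phi'(g)$ is supported on~$\ff^{-1}(Z_g)$,
because $\ff$ maps $X'_A$ and~$X'_{An}$ to~$X_A$.

\subsection{Topology}
\label{top_subs}

\begin{prp}\label{top_prp}
There is an isomorphism
$$\Psi\colon\bigoplus_{g\in\cG}H^{*-\deg g}(Z_g)\lra H^*(X')$$
which sends $\alpha|_{Z_g}$ in the $g$-th summand to $\phi'(g)\,\ff^*\alpha$ for every $\alpha\in H^*(X)$.
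\end{prp}

This proposition is the combination of the next two lemmas.

\begin{lmm}\label{LH_lmm}
Let $f\colon Y\lra W$ be a continuous map between compact Hausdorff spaces,
$Z_1,\ldots,Z_m\subset W$ be closed subsets, and $\gamma_i\in H^{k_i}(Y)$ be
sheaf cohomology classes supported on~$f^{-1}(Z_i)$.
Suppose that for each $w\in W$ the restrictions of the~$\gamma_i$ with $w\in Z_i$
form a basis for~$H^*(f^{-1}(w))$.
Then there is an isomorphism $\bigoplus_iH^{*-k_i}(Z_i)\lra H^*(Y)$ of right $H^*(W)$-modules
sending $1\in H^0(Z_i)$ to~$\gamma_i$.
\end{lmm}

\begin{proof}
Let $\La_{Z_i}$ be the constant sheaf on~$Z_i$ extended by zero to~$W$.
By assumption, $\gamma_i$ lifts to
$$H^{k_i}\big(Y,Y-f^{-1}(Z_i)\big)=\mathrm{Hom}\big(\La_{Z_i}[-k_i],\mathbf Rf_*\La\big),$$
with the morphisms taken in the derived category of sheaves on~$W$.
The lifts add up to a morphism $\bigoplus_i\La_{Z_i}[-k_i]\lra\mathbf Rf_*\La$.
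By proper base change \cite[Section~2.6]{KS}, the stalk of the target at~$w$
has cohomology~$H^*(f^{-1}(w))$.
The stalk of the domain has one generator for each~$i$ with $w\in Z_i$,
and this generator is sent to the restriction of~$\gamma_i$.
The morphism is thus a quasi-isomorphism.
Taking hypercohomology gives the claim.
\end{proof}

\begin{lmm}\label{fiber_lmm}
Let $C\in X$ and $Y_C=\ff^{-1}(C)$.
The restrictions of the classes~$\phi'(g)$ with $g\in\cG$ and $C\in Z_g$ form a basis for~$H^*(Y_C)$.
\end{lmm}

\begin{proof}
Let $q\colon X'\lra\M_{Sn}$ forget~$\bar n$.
It maps $Y_C$ to the fiber~$C$ of the universal curve; we first describe this map.
By~\ref{C2}, a point of~$\M_{S'}$ lying over~$C$ determines the positions $(z,w)\in C\times C$
of the two new marked points.
The preimage of $(z,w)$ is a single point, unless $z=w$ is a node or a marked point,
in which case it is a copy of~$\M_4$.
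The involution of~$\M_{S'}$ covers $(z,w)\mapsto(\si_C(w),\si_C(z))$,
so $q^{-1}(z)$ is its fixed locus in the preimage of $(z,\si_C(z))$.
Since $\si_C$ fixes no marked point, $q^{-1}(z)$ is a single point unless
$z$ is a node of type (E) or~(H).
At such a node, the involution acts anti-holomorphically on $\M_4\approx\CP^1$ and fixes
the point~$D_{\{n,\bar n\}}$, so $q^{-1}(z)$ is a circle.

Let $\Gamma\subset Y_C$ be the union of these circles and $m$ be their number.
Since $H^1(C)=0$, the Leray spectral sequence for $q\colon Y_C\lra C$ gives
$H^0(Y_C)=\La$, $H^k(Y_C)=0$ for $k>2$, and an exact sequence
\begin{equation}\label{fiber_e}
0\lra H^1(Y_C)\lra H^1(\Gamma)\lra H^2(C)\stackrel{q^*}{\lra}H^2(Y_C)\lra0,
\qquad H^1(\Gamma)\approx\La^m.
\end{equation}
By~\ref{C2} and Lemma~\ref{restr_lmm} for~$S'$,
$$q^*D_{Bn}=\big(D_{Bn}+D_{Bn\bar n}\big)\big|_{X'}=
\begin{cases}\phi'(u_B),&\text{if $B$ is signed};\\ 0,&\text{if }B=\bar B.\end{cases}$$
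The surviving term is $D_{Bn}$ if $B$ is partial and $D_{Bn\bar n}=D_{\bar B}$ if $B$ is full.
Apply Lemma~\ref{curve_lmm} with the signed side of each node of type~(D) and
the side containing~$r$ of every other node.
In the resulting basis for~$H^2(C)$, the elements belonging to the nodes of type~(H)
lie in~$\ker q^*$.
The remaining ones are sent by~$q^*$ to the degree~2 classes listed in the lemma.

Suppose $C$ has no node of type~(E), so that no degree~1 class is listed.
The submodule $\ker q^*$ of~$H^2(C)$ contains $m$ elements of a basis and
has rank at most~$m$ by~\eqref{fiber_e}.
It is therefore their span.
The surjection $H^1(\Gamma)\lra\ker q^*$ is then an isomorphism, and $H^1(Y_C)=0$.
This proves the claim in this case.

Suppose $C$ has a node of type~(E), with side $A\ni r$.
There are then no nodes of type~(H), and $\Gamma$ is a slice $X(S'/A)\times\{\mathrm{pt}\}$
of $X'_A$ in~\eqref{split_e}.
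By~\eqref{split_e2} and the $\ell=2$ case of Theorem~\ref{HR_thm},
$\phi'(v_A)$ restricts to a generator of~$H^1(\Gamma)$.
By~\eqref{fiber_e}, this class is a basis for~$H^1(Y_C)$ and $q^*$ is an isomorphism.
\end{proof}

\subsection{Algebra}
\label{alg_subs}

\begin{prp}\label{alg_prp}
The homomorphism
$$\Phi\colon\bigoplus_{g\in\cG}R_g\lra R',\qquad
\Phi\big(([\kappa_g])_{g\in\cG}\big)=\sum_{g\in\cG}gF(\kappa_g),$$
of $\La$-modules is well-defined and surjective.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{HR_thm}: isomorphism]
Suppose the theorem holds for at most $\ell$ pairs.
By this assumption and Lemma~\ref{RA_lmm}, the maps $\phi$ and~$\phi_A$ identify
the domain of~$\Phi$ with the domain of~$\Psi$, and this module is free.
By~\eqref{pull_e}, $\phi'\circ\Phi=\Psi$ under this identification.
Since $\Phi$ is surjective and $\Psi$ is an isomorphism,
$\phi'$ is an isomorphism and $H^*(X')$ is free.
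\end{proof}

\begin{proof}[Proof of Proposition~\ref{alg_prp}]
If $g$ is $u_A$ or~$v_A$ and $B$ is incompatible with~$A$, then $gF(x_B)=0$ by~\eqref{incomp_e}.
Thus, $\Phi$ is well-defined.
Its image~$M$ is the $F(R)$-submodule of~$R'$ spanned by~$\cG$.
We show that $M$ contains the generators of~$R'$ and is closed under multiplication.

Let $a,b\in S$ lie in different pairs. By the definitions and~\ref{R1},
$$\om'_{ab}=F(\om_{ab})-\sum_{\substack{A\text{ full}\\ a,b\in A}}u_A,\qquad
\om'_{an}=\sum_{\substack{A\text{ partial}\\ a\in A}}u_A,\qquad
\om'_{b\bar n}=-\sum_{\substack{A\text{ partial}\\ \bar b\in A}}u_A,$$
with the one-element sets included in the last two sums.
The relation~\ref{R4} with $c=n$ thus reads
\begin{equation}\label{key_e}
F(\om_{ab})=\sum_{\substack{A\text{ partial}\\ a\in A}}u_A
-\sum_{\substack{A\text{ partial}\\ \bar b\in A}}u_A
+\sum_{\substack{A\text{ full}\\ a,b\in A}}u_A\,.
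\end{equation}

By~\eqref{conj_e}, $M$ contains all $u_A$ and~$v_A$ with $|A|\ge2$.
By~\eqref{key_e}, it then contains $u_{\{a\}}-u_{\{\bar b\}}$ whenever $a,b$ lie in different pairs.
Since $u_{\{r\}}\in M$ and $\ell\ge2$, it contains every~$u_{\{a\}}$.
Up to sign, the only other generators of~$R'$ are
$x'_A=F(x_A)-u_A+u_{\bar A}$ with $A\in\cA$ partial, and these lie in~$M$ too.

Call $A$ the \textsf{index} of $u_A$ and~$v_A$, counting $A$ and~$\bar A$ as the same index
if and only if $A$ is full.
It remains to show that $gh\in M$ for any two such elements $g$ and~$h$.
Let $A$ and~$B$ be their indices, with $|A|\le|B|$.

\emph{Different indices.}
If $A$ is full, then $B$ is full and incompatible with~$A$, and $gh=0$ by~\eqref{incomp_e}.
Otherwise, $g=x'_{An}$ and $h=x'_{B'}$, where either $B'=Bn$, or $B$ is full and $B'=\bar B$.
In both cases, $|B'|\ge|An|$ and $B'$ meets $An$ or its conjugate.
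Such a set~$B'$ is compatible with~$An$ only if it contains $An$ or its conjugate.
Thus, $gh=0$ unless $B'=Bn$ and $A\subsetneq B$.
In that case, the same criterion shows that $B$ and~$B\bar n$ are incompatible with~$An$, and so
$$gh=gF(x_B)\in M.$$

\emph{The same index.}
If $g$ and $h$ both have degree~1, then $gh=0$ by~\ref{R2}.
Otherwise, by~\eqref{conj_e} we may assume that $g$ is $u_A$ or~$v_A$ and that $h=u_A$.
Choose $a\in A$, and choose $b$ in another pair with $\bar b\notin A$.
The right-hand side of~\eqref{key_e} is then $u_A$ plus a linear combination of elements
with other indices.
Multiplying~\eqref{key_e} by~$g$ and using the previous case, we obtain $gu_A\in M$.
\end{proof}

\section{Orientations and the original statement}
\label{orient_sec}

The generators in~\cite{CGZ} are Poincar\'e duals of oriented submanifolds.
We recall the conventions and check that Theorem~\ref{HR_thm} gives exactly the statement there.

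Let $[\ell]=\{1,\ldots,\ell\}$ and $S=\{1^{\pm},\ldots,\ell^{\pm}\}$,
with $i^+$ conjugate to~$i^-$, so that $X=\R\M_{0,\ell}$.
On the locus of smooth curves, $X$ is oriented by the real cross ratio
\begin{equation}\label{CR_e}
\frac{z_{2^+}-z_{1^-}}{z_{2^-}-z_{1^-}}:\frac{z_{2^+}-z_{1^+}}{z_{2^-}-z_{1^+}}
\end{equation}
and the complex orientations of the positions of $z_{3^+},\ldots,z_{\ell^+}$.
This orientation extends over~$X$, is preserved by permuting the pairs,
and is reversed by exchanging the two points of a pair \cite[Section~3]{GZ}.

For disjoint $J,K\subset[\ell]$ with $|J\cup K|\ge2$, let $I=[\ell]-(J\cup K)$ and $A=J^+\cup K^-\in\cA$.
Put $\ep_{J,K}=1$ if $\min(J\cup K)\in J$ and $\ep_{J,K}=-1$ otherwise.
The submanifold~$X_A$ is denoted by $\R E_{J,K}$ if $I=\eset$ and by $\R D_{I;J,K}$ otherwise;
both symbols are symmetric in $J$ and~$K$.
To orient it, order $J,K$ so that $\ep_{J,K}=1$, treat $p(A)$ as the $+$~element of its pair in~$S/A$,
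and multiply the product orientation in~\eqref{split_e} by~$(-1)^{|K|}$.
The same symbols denote the Poincar\'e dual classes.
Write $\{J,K\}\preceq\{J',K'\}$ if $J\subset J'$ and $K\subset K'$,
possibly after exchanging $J'$ and~$K'$.

\begin{thm}[{\cite[Theorem~2.2]{CGZ}}]\label{CGZ_thm}
For every $\ell\ge2$, the graded algebra $H^*(\R\M_{0,\ell};\Q)$ is the polynomial algebra on
the classes $\R E_{J,K}$ of degree~1 and $\R D_{I;J,K}$ of degree~2 modulo the ideal generated by
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{a_it} all products $\R E_{J,K}\R E_{J',K'}$;
\item the products $\R E_{J,K}\R D_{I';J',K'}$ with $\{J',K'\}\not\preceq\{J,K\}$;
\item\label{c_it} the products $\R D_{I;J,K}\R D_{I';J',K'}$ with $\{J,K\}\not\preceq\{J',K'\}$,
$\{J',K'\}\not\preceq\{J,K\}$, and $J\cup K\not\subset I'$;
\item\label{d_it} the sum of all classes $\R E_{J,K}$;
\item\label{e_it} for distinct $a,b,c\in[\ell]$, the elements
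$$\sum_{a,b\in J;\ c\in I}\!\!\!\ep_{J,K}\R D_{I;J,K}
-\sum_{a,c\in J;\ b\in I}\!\!\!\ep_{J,K}\R D_{I;J,K}
-\sum_{a\in I;\ b\in J;\ c\in K}\!\!\!\ep_{J,K}\R D_{I;J,K}\,.$$
\end{enumerate}
\end{thm}

\begin{proof}
Identify $\R E_{J,K}$ and $\ep_{J,K}\R D_{I;J,K}$ with~$x_{J^+\cup K^-}$.
This identifies the polynomial algebra above with the polynomial algebra on the~$x_A$ modulo~\ref{R1}.
By Lemma~\ref{orient_lmm} below, the two maps to cohomology agree up to one overall sign
for the generators of each degree.
Such signs do not change the ideal.

The elements \ref{a_it}--\ref{c_it} become~\ref{R2}, twice \ref{d_it} becomes~\ref{R3},
and \ref{e_it} becomes~\eqref{R4_e} for $(a^+,b^+,c^+)$.
It remains to see that these cases of~\ref{R4} imply the others.
Modulo~\ref{R1}, the expression
$$\lambda(a,b,c)=\om_{a\bar b}+\om_{b\bar c}+\om_{c\bar a}$$
is cyclically symmetric and changes sign when all three arguments are conjugated.
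The relation~\ref{R4} says that $\lambda(a,\bar b,\bar c)=0$.
If $a,b,c$ are $+$~elements, \ref{e_it} thus gives the vanishing of
$\lambda(a,\bar b,\bar c)$, $\lambda(\bar a,b,\bar c)$, and $\lambda(\bar a,\bar b,c)$.
By~\ref{R1}, the sum of these three is $-\lambda(a,b,c)$.
Conjugation gives the remaining four choices of signs.
The claim now follows from Theorem~\ref{HR_thm}.
\end{proof}

The last lemma corresponds to \cite[Lemma~4.5]{CGZ}; we verify it in coordinates.

\begin{lmm}\label{orient_lmm}
Suppose $\ep_{J,K}=1$ and $A=J^+\cup K^-$.
The Poincar\'e dual of the oriented submanifold~$X_A$ is $\pm\phi(x_A)$.
For fixed~$\ell$, the sign depends only on whether $A$ is full or partial.
\end{lmm}

\begin{proof}
Choose distinct $a\in A$ and $b\in A\cup I^+$, with $b\in I^+$ if $I\ne\eset$.
Normalize a smooth real curve by $z_a=0$, $z_b=1$, and $z_{\bar a}=\infty$.
Its involution is then $z\mapsto1/(t\bar z)$ with $t\in\R-\{0\}$.
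The number~$t$ and the points~$z_c$ with $c\in(A\cup I^+)-\{a,b\}$ are coordinates
on the locus of smooth curves.
With $a,b$ in place of $1^+,2^+$, the cross ratio~\eqref{CR_e} equals~$1/t$.
The orientation of~$X$ is thus $-(-1)^{|K|}$ times the orientation given by these coordinates.

If $A$ is full, the coordinates extend over the dense stratum $t=0$ of~$X_A$,
where the~$z_c$ are holomorphic coordinates on~$\M_{A\sqcup\{*\}}$.
The factors $(-1)^{|K|}$ cancel, and $X_A$ is co-oriented by~$-t$.
This is the direction from~$X_+$ to~$X_-$ for every full~$A$.
The dual class is therefore $\delta(1_A)$, up to a sign independent of~$A$.

If $A$ is partial, choose $a'\in A-\{a\}$ and replace $z_c$ by $z_c/z_{a'}$ for $c\in A-\{a,a'\}$.
This holomorphic change preserves the orientation.
The new coordinates extend over the dense stratum $z_{a'}=0$ of~$X_A$.
There the ratios are holomorphic coordinates on~$\M_{A\sqcup\{*\}}$,
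while $t$ and the~$z_c$ with $c\in I^+-\{b\}$ are coordinates as in the first paragraph
on~$X(S/A)$, built from $+$~elements only.
So the orientation of~$X_A$ is also $-(-1)^{|K|}$ times its coordinate orientation,
and $X_A$ is co-oriented by the complex coordinate~$z_{a'}$.
This coordinate is the restriction of a holomorphic local equation for~$D_A$.
Finally, $X$ is transverse to~$D_A$, because $D_A$ is transverse to $\si(D_A)=D_{\bar A}$.
The dual class is therefore~$D_A|_X$.
\end{proof}

\end{document}
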